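# The nonlinear Schrödinger equation driven by Lévy noise: global well-posedness up to the energy-critical power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equation
$$i\,du-\Delta u\,dt+\lambda|u|^{\alpha-1}u\,dt=i\,u(t-)\,dL(t)$$
is globally well posed in $H^1(\mathbb R^d)$ in every dimension. For $\lambda>0$ this holds up to and including the energy-critical exponent, and for $\lambda<0$ below the mass-critical one. The Lévy noise $L$ may have a Gaussian part, need not conserve mass, and need not have any moment. It is only required to act by multiplication on $H^1$ and, if $\alpha>1+4/d$, on $L^{\alpha+1}$. Solutions are probabilistically strong and unique among all adapted càdlàg $H^1$-valued solutions. If the noise has finite total intensity and $\alpha\ge1+4/d$, they scatter. We first let the noise act only on a time grid, and then refine the grid.

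## 1. Introduction

This paper concerns the Cauchy problem
$$i\,du-\Delta u\,dt+\lambda|u|^{\alpha-1}u\,dt=i\,u(t-)\,dL(t),\qquad u(0)=u_0,\tag{1.1}$$
on $\mathbb R^d$, $d\ge1$, where
$$dL=b\,dt+\sum_k e_k\,d\beta_k+\int_{Z_0}m(z)\,\tilde\eta(dz,dt)+\int_{Z_1}m(z)\,\eta(dz,dt).\tag{1.2}$$
Here the $\beta_k$ are Brownian motions and $\eta$ is a Poisson random measure on $Z=Z_0\cup Z_1$. The coefficients $b$, $e_k$, $m(z)$ are complex functions of $x$. Our aim is to solve (1.1) in $H^1$ whenever $\alpha>1$ and
$$\lambda>0,\ \ (d-2)(\alpha-1)\le4,\qquad\text{or}\qquad\lambda\le0,\ \ \alpha<1+4/d.\tag{1.3}$$
This is the range of the large data theory without noise. For larger $\alpha$ there is blow-up if $\lambda<0$ [Ca], and the problem is supercritical for $H^1$ if $\lambda>0$; see [CCT] for ill-posedness results.

Equation (1.1) models a dispersive wave in a random medium. A jump multiplies the wave by $1+m(z)$, which describes a sudden change of phase or amplitude, for instance along an optical fiber.

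For Wiener noise, the subcritical theory is developed in [BD, BRZ], and in [SW] for nonlinear noise. Critical powers are treated in [OO] for additive noise and in [FX, Zh] for multiplicative noise. Zhang [Zh] obtains energy-critical global solutions for smooth, asymptotically flat noise when $3\le d\le6$. For $d>6$ he has to assume an a priori energy bound, because the Itô formula for the energy is not justified there.

For jump noise of infinite activity, de Bouard and Hausenblas [BH] constructed martingale solutions in $H^\gamma$, $\gamma<1$. They assume $\lambda>0$, an energy-subcritical power, $|x|u_0\in L^2$, and decay and moment conditions on the noise. Uniqueness was studied in [BHO], other geometries in [BHM], and the mass-subcritical $L^2$ theory in [BLZ]. The closest result to ours is that of Liu, Xu, Yang and Zhang [LXYZ]. They treat the quintic equation in $d=3$ with finite-dimensional, mass-conserving, pure jump noise that has bounded Lipschitz profiles and a finite second moment. They prove global existence, uniqueness in a Strichartz class, and scattering under finite total intensity.

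Here we cover every dimension and the whole range (1.3), including the energy-critical power for $d\ge4$. We need neither mass conservation nor moments, and uniqueness holds with no Strichartz condition. Taking $m=0$ gives global existence in the setting of [Zh] for $d>6$ without the a priori assumption.

**Notation 1.1.** Function spaces are complex and taken over $\mathbb R^d$, with $H^0=L^2$ and $L^r_I=L^r(I\times\mathbb R^d)$. We write $u_-(t)=u(t-)$ and
$$\mathcal T(t)=e^{-it\Delta},\qquad F(u)=|u|^{\alpha-1}u,\qquad\mathfrak Fu(t)=\int_0^t\mathcal T(t-s)F(u(s))\,ds,$$
$$p=\alpha+1,\qquad\rho=2+\tfrac4d,\qquad\sigma=\max\{\rho,\tfrac12(\alpha-1)(d+2)\}.$$
Put $\ell=0$ if $\alpha\le1+4/d$ and $\ell=1$ otherwise. Put $A_0=1$ if $\alpha<1+4/d$ and $A_0=0$ otherwise.

A pair $(q,r)$ is admissible if $2\le q\le\infty$, $2\le r<\infty$ and $2/q+d/r=d/2$. For such a pair with $r>2$, and $j=0,1$, let
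$$S^j(I)=L^\infty(I;H^j)\cap L^q(I;W^{j,r}).$$
When $q=r=\rho$ we write $X^j(I)$. Primes on exponents denote conjugates.

## 2. Preliminaries and main result

Fix a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfying the usual conditions. It carries independent $\mathbb F$-Brownian motions $\beta_k$ and an $\mathbb F$-Poisson random measure $\eta$ with compensator $\nu(dz)\,dt$, where $(Z,\mathcal Z,\nu)$ is $\sigma$-finite. The compensated measure is $\tilde\eta$. The functions $b(x)$, $e_k(x)$, $m(z,x)$ are measurable.

**Hypothesis 1.** For every $v\in H^1$ we have $m(z)v\in H^1$ for $\nu$-a.e. $z$, and
$$\|bv\|_{H^1}+\sum_k\|e_kv\|_{H^1}^2+\int_Z\big(\|m(z)v\|_{H^1}^2\wedge1\big)\,\nu(dz)<\infty.$$

This says exactly that, for each fixed $v$, the coefficients multiplied by $v$ give the characteristics of a Lévy process in $H^1$. The second hypothesis concerns the space in which the potential energy is defined.

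**Hypothesis 2.** For every $v\in L^p$ we have $\int_Z(\|m(z)v\|_{L^p}^p\wedge1)\,\nu(dz)<\infty$.

**Proposition 2.1.** *Under Hypothesis 1 there are $Z_1\in\mathcal Z$ with $\nu(Z_1)<\infty$ and $\kappa<\infty$ such that, with $Z_0=Z\setminus Z_1$, for $j=0,1$ and all $v\in H^j$,*
$$\|bv\|_{H^j}\le\kappa\|v\|_{H^j},\qquad\sum_k\|e_kv\|_{H^j}^2+\int_{Z_0}\|m(z)v\|_{H^j}^2\,\nu(dz)\le\kappa\|v\|_{H^j}^2.\tag{2.1}$$
*If Hypothesis 2 also holds, one can arrange in addition that*
$$\int_{Z_0}|m(z,x)|^p\,\nu(dz)\le\kappa\quad\text{for a.e. }x.\tag{2.2}$$

We use such a set $Z_1$ in (1.2). A different choice only changes $b$ by a multiplier of $H^1$.

Hypothesis 2 follows from Hypothesis 1 as soon as $\nu\{z:\|m(z)\|_{L^\infty}>R\}<\infty$ for some $R$. Indeed, add this set to $Z_1$ and use $|m|^p\le R^{p-2}|m|^2$ together with (2.1) for $j=0$.

Let $L_0$ be (1.2) without its last term, and for predictable $y$ put
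$$\Psi[y](t)=\int_0^t\mathcal T(t-s)\big(y(s)\,dL_0(s)\big).$$

**Definition 2.2.** A *solution* of (1.1) is an adapted process $u$ with càdlàg paths in $H^1$ such that, almost surely, for all $t\ge0$,
$$u(t)=\mathcal T(t)u_0+i\lambda\,\mathfrak Fu(t)+\Psi[u_-](t)+\int_0^t\!\!\int_{Z_1}\mathcal T(t-s)\big(m(z)u(s-)\big)\,\eta(dz,ds).\tag{2.3}$$
Here $\mathfrak Fu$ is a Bochner integral in $H^{-1}$, and the last term is a finite sum.

We approximate (1.1) by following the exact deterministic flow and applying the increments of the noise at grid times. Between these times the mass and the energy,
$$\mathcal E(v)=\|v\|_{L^2}^2,\qquad\mathcal H(v)=\tfrac12\|\nabla v\|_{L^2}^2+\tfrac\lambda p\|v\|_{L^p}^p,$$
are conserved, so no Itô formula for $\mathcal H$ is needed. A pathwise estimate turns the resulting bounds into space-time bounds. The approximations then converge in $L^2$, where the nonlinearity obeys a Lipschitz estimate in every dimension.

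**Theorem 2.3.** *Let $d\ge1$ and assume (1.3) and Hypothesis 1. If $\alpha>1+4/d$, assume also Hypothesis 2. Let $u_0$ be an $\mathcal F_0$-measurable $H^1$-valued random variable.*

1. *Equation (1.1) has a global solution $u$ on the given probability space, and $u\in X^1(0,T)$ almost surely for every $T$.*
2. *Any two solutions with initial value $u_0$ are indistinguishable.*
3. *If $u_0^n\to u_0$ in $H^1$ in probability, the corresponding solutions satisfy $\sup_{t\le T}\|u^n(t)-u(t)\|_{H^1}\to0$ in probability for every $T$.*

Without the jumps in $Z_1$ we can allow time-dependent coefficients and say more.

**Theorem 2.4.** *Assume (1.3) and $Z_1=\emptyset$, and let $b,e_k,m$ depend predictably on $(\omega,t)$. Suppose that (2.1), and also (2.2) if $\alpha>1+4/d$, hold for every $(\omega,t)$ with a deterministic $\kappa=\kappa(t)$ such that $K(T)=\int_0^T\kappa\,dt<\infty$ for all $T$. Then the conclusions of Theorem 2.3 hold, and so do the following.*

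(a) *For $T\in\mathbb N$ and $\mathcal V=\mathcal E$,*
$$\mathbb E\sup_{t<T}\mathcal V(u(t))\le C(d,\alpha,\lambda,K(T))\;\mathbb E\,\mathcal V(u_0).\tag{2.4}$$
*If $\lambda>0$ and (2.2) holds, the same is true for $\mathcal V=\mathcal E+\mathcal H$. With $C$ depending also on $T$, it is then true for $\mathcal V(v)=\mathcal E(v)+\mathcal H(v)+\||x|v\|_{L^2}^2$.*

(b) *If $K(\infty)<\infty$ and $\alpha\ge1+4/d$, then almost surely $u\in X^1(0,\infty)$ and $\mathcal T(-t)u(t)$ converges in $H^1$ as $t\to\infty$.*

**Example 2.5.** Both hypotheses hold in the following cases.

(i) *The equation of [BH].* There $m(z)=-ig(z)$, $\int\|z\|_{W^{1,\infty}}^2\nu(dz)<\infty$, and $g,h$ vanish at $0$ and satisfy $|g'(\xi)|+|h'(\xi)|\le C|\xi|$. Take $Z_1=\{\|z\|_{W^{1,\infty}}>1\}$ and $b=-i\int_Zh(z)\,d\nu+i\int_{Z_1}g(z)\,d\nu$. Their weighted conditions and fourth moment are not needed. Their case $\alpha=1$ is linear and is absorbed into $b$.

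(ii) *Any Lévy process $L$ in a separable Banach space continuously embedded in $W^{1,\infty}$.* Here $vL$ is an $H^1$-valued Lévy process for each $v\in H^1$, and jumps of norm greater than $1$ have finite rate.

(iii) *Marcus noise* $m(z)=e^{-iz\cdot V}-1$, with $V\in W^{1,\infty}(\mathbb R^d;\mathbb R^N)$ and any Lévy measure on $\mathbb R^N$, for example a stable one. The noise of [LXYZ] is the case $d=3$, $\int|z|^2d\nu<\infty$. Their time factor $a(t)$ is covered by Theorem 2.4 with $\kappa=Ca^2$.

(iv) *Spatially homogeneous shot noise* $m(a,y;x)=e^{ia\varphi(x-y)}-1$, with $\nu=\mu(da)\,dy$, $\int a^2d\mu<\infty$ and $\varphi\in H^1$ real. Fubini's theorem gives (2.1) with $Z_1=\emptyset$, although infinitely many jumps of a fixed amplitude occur in every time interval.

**Remark 2.6.** Put $\varpi=2\operatorname{Re}b+\sum_k|e_k|^2+\int_{Z_0}|m|^2d\nu$. The Itô formula for the square of the norm [GK] shows that $\mathcal E(u)$ has drift $\int\varpi|u|^2dx$, Brownian coefficients $2\int|u|^2\operatorname{Re}e_k\,dx$ and jumps $\int|u_-|^2(|1+m|^2-1)\,dx$. The jumps in $Z_0$ are compensated.

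Hence the mass is conserved almost surely if $\varpi=0$, $\operatorname{Re}e_k=0$ and $|1+m|=1$. It is conserved in mean if $\varpi=0$ and $Z_1=\emptyset$. These are the two conservation laws of [BH].

**Remark 2.7.** The condition $K(\infty)<\infty$ in (b) cannot be dropped. If $dL=ia(t)\,d\beta-\frac12a(t)^2dt$, then $u$ is the deterministic solution times $\exp(i\int_0^ta\,d\beta)$, and this factor converges only if $a\in L^2(0,\infty)$.

We do not know whether Hypothesis 2 can be omitted for $\alpha>1+4/d$. Nor do we claim that Hypothesis 1 is necessary for solvability, since dispersion may allow rougher noise.

Section 3 contains the deterministic estimates, Section 4 treats the approximations, and Section 5 proves the theorems. Proposition 2.1 is proved in Appendix A, and the estimates for $\Psi$ in Appendix B.

## 3. Deterministic preliminaries

We use the Strichartz estimates, including the endpoint [KT]. For admissible pairs $(q,r)$, $(\tilde q,\tilde r)$ and any interval $I$ starting at $a$,
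$$\|\mathcal T(\cdot)v\|_{L^q(I;L^r)}\le c\|v\|_{L^2},\qquad\Big\|\int_a^t\mathcal T(t-s)f(s)\,ds\Big\|_{L^q(I;L^r)}\le c\|f\|_{L^{\tilde q'}(I;L^{\tilde r'})},$$
and the integral is continuous in $L^2$. We also have
$$\|f\|_{L^s_I}\le C\|f\|_{X^1(I)}\qquad\text{if }\rho\le s<\infty,\ (d-2)s\le2(d+2).\tag{3.1}$$
Indeed, if $(s,r)$ is admissible, then $X^1\subset L^s(I;W^{1,r})$ by interpolation and $W^{1,r}\subset L^s$ by Sobolev's inequality. In particular $\|f\|_{L^\sigma_I}\le C\|f\|_{X^\ell(I)}$.

The next two theorems are known.

**Theorem 3.1.** *Assume (1.3). For $v\in H^1$, the equation $i\partial_tw-\Delta w+\lambda F(w)=0$, $w(0)=v$, has a unique solution $\Phi_tv$ in $C([0,\infty);H^1)$. It lies in $X^1(0,T)$ for all $T$, conserves $\mathcal E$ and $\mathcal H$, and $\Phi_t$ is continuous on $H^1$. There is a function $\Lambda$, nondecreasing in both arguments, with*
$$\|\Phi_\cdot v\|_{L^\sigma_{(0,T)}}\le\Lambda(\|v\|_{H^\ell},A_0T).\tag{3.2}$$

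See [Ca] for the subcritical theory, [Do] for $\alpha=1+4/d$, and [CKSTT, RV, Vi, TV] for $\alpha=1+4/(d-2)$. Between these two powers, the independence of $T$ in (3.2) is the scattering bound of [Na, TVZ, CGT, PV]. It is needed only for Theorem 2.4(b).

**Theorem 3.2** ([TV]; the formulation follows [KV]). *Let $d\ge3$, $\alpha=1+4/(d-2)$ and $\lambda>0$. For all $E,R$ there is $\delta_0>0$ with the following property. If $I=[a,a']$ and $v\in C(I;H^1)$ satisfies*
$$\|v\|_{L^\infty(I;H^1)}\le E,\qquad\|v\|_{L^\sigma_I}\le R,\qquad\|\nabla(i\partial_tv-\Delta v+\lambda F(v))\|_{L^{\rho'}_I}\le\delta_0,$$
*then $\|v-\Phi_{\cdot-a}v(a)\|_{L^\sigma_I}\le1$.*

**Lemma 3.3.** *Let $(q,r)$ be admissible with $r>2$. There is $\varepsilon_0>0$ with the following property. Let $A\ge0$ be a constant and $V\ge0$ a function, and suppose that $I=[a,a']$ can be cut into $J$ intervals $I'$ with*
$$A|I'|+\|V\|_{L^{q/(q-2)}(I';L^{r/(r-2)})}\le\varepsilon_0.$$
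*If $w,\psi\in S^0(I)$ satisfy*
$$w(t)=\mathcal T(t-a)w_a+\int_a^t\mathcal T(t-s)(f+f_1+f_2)\,ds+\psi(t),\qquad|f|\le(A+V)|w|,$$
*then*
$$\|w-\psi\|_{S^0(I)}\le C_J\big(\|w_a\|_{L^2}+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{q'}L^{r'}}+\|\psi\|_{L^qL^r}+A\|\psi\|_{L^1L^2}\big).\tag{3.3}$$

*Proof.* Let $B$ be the bracket in (3.3) and $v=w-\psi$. Split $f$ into two parts bounded by $A|w|$ and $V|w|$. On $I'$ the Strichartz and Hölder inequalities give
$$\|v\|_{S^0(I')}\le c\|v(\inf I')\|_{L^2}+c\,\varepsilon_0\|v\|_{S^0(I')}+cB.$$
Choose $\varepsilon_0\le1/(2c)$ and iterate, using that $v$ is continuous in $L^2$. ∎

The real differential of $F$ satisfies
$$|F'(\xi)|\le\alpha|\xi|^{\alpha-1}\le\alpha\big(A_0+|\xi|^{2\sigma/(d+2)}\big),\tag{3.4}$$
and $\rho/(\rho-2)=(d+2)/2$. Suppose $u$ and $\tilde u$ have $L^\sigma_I$ norms at most $R$. Then Lemma 3.3 with $q=r=\rho$ applies whenever $|f|\le C(|u|^{\alpha-1}+|\tilde u|^{\alpha-1})|w|$, with $J$ depending only on $R$ and $A_0|I|$.

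Now let $u,\psi\in X^1(I)$ satisfy
$$u(t)=\mathcal T(t-a)u_a+i\lambda\int_a^t\mathcal T(t-s)F(u(s))\,ds+\psi(t).\tag{3.5}$$
By (3.4), $F(u)$ and $\nabla F(u)$ lie in $L^1L^2+L^{\rho'}_I$, so $u-\psi\in C(I;H^1)$. Lemma 3.3, applied to $u$ and to its derivatives, gives
$$\|u\|_{X^j(I)}\le C(R,A_0|I|)\big(\|u_a\|_{H^j}+\|\psi\|_{X^j(I)}\big)\quad\text{if }\|u\|_{L^\sigma_I}\le R,\quad j=0,1.\tag{3.6}$$

The comparison with the deterministic flow in the next proof follows [TVZ, OO]; see also [FX, LXYZ]. We need a bound that depends on $\psi$ only through its norm.

**Proposition 3.4.** *Let $u,\psi\in X^1(0,T)$ satisfy (3.5) on $[0,T]$, with $\|u\|_{L^\infty(0,T;H^\ell)}+\|\psi\|_{X^\ell(0,T)}\le E$. Then $\|u\|_{L^\sigma_{(0,T)}}\le\Gamma(E,A_0T)$ for a finite function $\Gamma$, nondecreasing in both arguments.*

*Proof.* Constants in this proof depend only on $E$ and $A_0T$. Put $v=u-\psi$ and $\Lambda=\Lambda(E,A_0T)$. Then $\|v(t)\|_{H^\ell}\le E$ for all $t$. Given $\varepsilon\in(0,1]$, cut $[0,T]$ into at most $N(\varepsilon,E,A_0T)$ intervals on each of which
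$$\|\psi\|_{L^\rho W^{\ell,\rho}}+\|\psi\|_{L^\sigma}+A_0\|\psi\|_{L^1L^2}\le\varepsilon.$$
Let $[a,a']$ be one of them and $w=\Phi_{\cdot-a}v(a)$, so that $\|w\|_{L^\sigma_{[a,a']}}\le\Lambda$. We claim that for $\varepsilon$ small and $I=[a,t]\subset[a,a']$,
$$\|v\|_{L^\sigma_I}\le\Lambda+2\quad\Longrightarrow\quad\|v-w\|_{L^\sigma_I}\le1.$$
Granting this, continuity in $t$ gives $\|v\|_{L^\sigma_{[a,a']}}\le\Lambda+1$. Hence $\|u\|_{L^\sigma_{(0,T)}}\le N(\Lambda+2)$.

Assume the left-hand inequality. On $I$, $u$ satisfies (3.5) with $u_a=v(a)$. By (3.6), the functions $u,v,w$ are bounded in $X^\ell(I)$ by a constant.

Suppose first that $\alpha$ is not energy-critical. Lemma 3.3, applied to $u-w$, gives $\|v-w\|_{L^\rho_I}\le C\varepsilon$. If $\sigma=\rho$, this proves the claim. Otherwise $\ell=1$, and (3.1) bounds $v-w$ in $L^s_I$ for some $s>\sigma$. The claim follows by interpolation.

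Suppose now that $\alpha$ is energy-critical. Then $i\partial_tv-\Delta v+\lambda F(v)=\lambda(F(v)-F(u))$, and
$$\nabla(F(v)-F(u))=(F'(v)-F'(u))\nabla v-F'(u)\nabla\psi.$$
With $\gamma=\min\{1,\alpha-1\}$ we have $|F'(v)-F'(u)|\le C|\psi|^\gamma(|u|+|v|)^{\alpha-1-\gamma}$. Since $(\alpha-1)/\sigma=1/\rho'-1/\rho$, Hölder's inequality gives
$$\|\nabla(F(v)-F(u))\|_{L^{\rho'}_I}\le C\varepsilon^\gamma.$$
The claim follows from Theorem 3.2. ∎

## 4. Existence and uniform bounds for noise acting on a time grid

We work in the setting of Theorem 2.4, so $L=L_0$. Let $T\in\mathbb N$ and $K=K(T)$, and assume $\|u_0\|_{H^1}\le R_0$ almost surely. Constants may depend on $d,\alpha,\lambda,K$, but never on $n$.

Let $\delta=2^{-n}$, $t_k=k\delta$, $\kappa_k=\int_{t_k}^{t_{k+1}}\kappa\,dt$ and $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_{t_k}]$. Define $u_n(0)=u_0$ and, inductively,
$$u_n(t)=\Phi_{t-t_k}u_n(t_k)\ \text{ on }[t_k,t_{k+1}),\qquad y_k=u_n(t_{k+1}-),$$
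$$\xi_k=\int_{t_k}^{t_{k+1}}y_k\,dL,\qquad u_n(t_{k+1})=y_k+\xi_k.$$
Splittings of this kind are familiar as numerical methods; see for example [CHLZ].

The restriction of $u_n$ to $[0,t_{k+1})$ is $\mathcal F_{t_k}$-measurable, and so is $y_k$. The process $u_n$ is adapted, càdlàg in $H^1$, and lies in $X^1(0,T)$. It satisfies
$$u_n=\mathcal T(\cdot)u_0+i\lambda\,\mathfrak Fu_n+\psi_n,\qquad\psi_n(t)=\sum_{t_{k+1}\le t}\mathcal T(t-t_{k+1})\xi_k.\tag{4.1}$$
Let $\xi_k'$ and $\xi_k''$ be the drift and martingale parts of $\xi_k$. By (2.1), for $j=0,1$,
$$\|\xi_k'\|_{H^j}\le\kappa_k\|y_k\|_{H^j},\qquad\mathbb E_k\xi_k''=0,\qquad\mathbb E_k\|\xi_k''\|_{H^j}^2\le\kappa_k\|y_k\|_{H^j}^2.\tag{4.2}$$
Apply Lemma B.1 to the martingale part and the Strichartz estimate to the drift. For any events $\Omega_k\in\mathcal F_{t_k}$ this gives
$$\mathbb E\Big\|\sum_{t_{k+1}\le t}1_{\Omega_k}\mathcal T(t-t_{k+1})\xi_k\Big\|_{X^j(0,T)}^2\le C\sum_{t_k<T}\kappa_k\,\mathbb E\big[1_{\Omega_k}\|y_k\|_{H^j}^2\big].\tag{4.3}$$
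We measure errors by
$$[r]_t^2=\|r\|_{L^\rho_{(0,t)}}^2+\int_0^t(1+\kappa(s))\|r(s)\|_{L^2}^2\,ds.$$

**Technical Lemma 4.1.**

1. *The estimates of Theorem 2.4(a) hold for $u_n$, uniformly in $n$.*
2. *There is a function $\pi$ with $\pi(R)\to0$ as $R\to\infty$ and $\mathbb P(\|u_n\|_{X^1(0,T)}>R)\le\pi(R)$ for all $n$. It depends only on $d,\alpha,\lambda$ and upper bounds for $R_0$, $K$ and $A_0T$.*
3. *The error $r_n=\psi_n-\Psi[(u_n)_-]$ satisfies $[r_n]_T\to0$ in probability.*

*Proof of (1).* Let $\mathcal V$ be one of the three functionals, with $\mathbb E\mathcal V(u_0)<\infty$, and put $\mathcal V_k=\mathcal V(u_n(t_k))$. The first two functionals are conserved by $\Phi$. For the third, the virial identity [Ca, §6.5] gives
$$\tfrac d{dt}\||x|w\|_{L^2}^2\le4\||x|w\|_{L^2}\|\nabla w\|_{L^2}\le4\mathcal V(w),$$
so $\mathcal V(\Phi_tv)\le e^{4t}\mathcal V(v)$. In that case we replace $\kappa$ by $\kappa+1$. Thus $\mathcal V(y_k)\le(1+C\kappa_k)\mathcal V_k$ in all cases.

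By the stochastic Fubini theorem, $\xi_k(x)=y_k(x)\theta_k(x)$, where $\theta_k(x)$ is the scalar increment of $L$ at $x$. Write $\theta_k=\theta_k'+\theta_k''$ for its drift and martingale parts. For $j=0$, (2.1) is a pointwise bound on the coefficients. So for a.e. $x$,
$$|\theta_k'(x)|\le\kappa_k,\qquad\mathbb E_k|\theta_k''(x)|^2\le\kappa_k.$$
Under (2.2), the inequalities of Burkholder and Kunita [Ap, §4.4] also give
$$\mathbb E_k|\theta_k''(x)|^p\le C(\kappa_k^{p/2}+\kappa_k)\le C\kappa_k.$$

Expand the quadratic terms of $\mathcal V(y_k+\xi_k)$ exactly. For the potential energy use
$$|1+\theta|^p\le1+p\operatorname{Re}\theta+C(|\theta|^2+|\theta|^p).$$
We obtain $\mathcal V_{k+1}\le\mathcal V_k+D_k+B_k$ with $D_k=\mathcal V'(y_k)\xi_k''$. The term $B_k\ge0$ collects $C\kappa_k\mathcal V_k$, $|\mathcal V'(y_k)\xi_k'|$, the terms quadratic in $\xi_k$ and, if the potential energy is present, $C\int|y_k|^p(|\theta_k|^2+|\theta_k|^p)\,dx$. The potential energy contributes $\lambda\int|y_k|^p\operatorname{Re}\theta_k''\,dx$ to $D_k$. By (4.2), the pointwise bounds and Minkowski's inequality,
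$$\mathbb E_kD_k=0,\qquad\mathbb E_kD_k^2\le C\kappa_k\mathcal V_k^2,\qquad\mathbb E_kB_k\le C\kappa_k\mathcal V_k.$$

Hence $\mathbb E\mathcal V_k\le e^{CK}\mathbb E\mathcal V_0$, and $\mathcal V^*=\max_{t_k\le T}\mathcal V_k$ is integrable. The Burkholder–Davis inequality with the conditional square function gives
$$\mathbb E\mathcal V^*\le C\,\mathbb E\mathcal V_0+C\,\mathbb E\Big(\mathcal V^*\sum_k\kappa_k\mathcal V_k\Big)^{1/2}\le C\,\mathbb E\mathcal V_0+\tfrac12\mathbb E\mathcal V^*.$$
This proves (1). As in [LXYZ], only the term linear in the noise is estimated as a martingale, so no higher moments enter.

*Proof of (2).* Use (1) with $\mathcal V=\mathcal E$ if $\ell=0$, and with $\mathcal V=\mathcal E+\mathcal H$ if $\ell=1$. Together with (4.3) it gives
$$\mathbb E\|u_n\|_{L^\infty(0,T;H^\ell)}^2+\mathbb E\|\psi_n\|_{X^\ell(0,T)}^2\le C(R_0).$$
By (4.1), Proposition 3.4 and Chebyshev's inequality,
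$$\mathbb P\big(\|u_n\|_{L^\sigma_{(0,T)}}>\Gamma(E,A_0T)\big)\le C(R_0)E^{-2}.\tag{4.4}$$

Fix $R=\Gamma(E,A_0T)$ and put
$$\Omega_k=\{\|u_n\|_{L^\sigma_{(0,t_{k+1})}}\le R\}\in\mathcal F_{t_k},\qquad a_k=\mathbb E\big[1_{\Omega_k}\|u_n\|_{X^1(0,t_{k+1})}^2\big].$$
These events decrease. On $[0,t_{k+1})$, the sum $\psi_n$ involves only the $\xi_h$ with $h<k$, and on $\Omega_k$ each may be replaced by $1_{\Omega_h}\xi_h$. So (3.6) and (4.3) with $j=1$ give
$$a_k\le C_R\Big(R_0^2+\sum_{h<k}\kappa_ha_h\Big).$$
The discrete Gronwall lemma yields $a_k\le C_RR_0^2e^{C_RK}$. Take $t_{k+1}=T$, apply Chebyshev's inequality, and combine with (4.4).

*Proof of (3).* Fix $R$. For $s\in(t_k,t_{k+1}]$ put $\bar s=t_{k+1}$ and $\bar y(s)=y_k$. Let $\chi(s)$ be the indicator of $\{\sup_{t<t_{k+1}}\|u_n(t)\|_{H^1}\le R\}$, which is predictable. For $t\in[t_k,t_{k+1})$ define
$$r_n^R(t)=\int_0^{t_k}\chi(s)\Big[\mathcal T(t-\bar s)\big(\bar y(s)\,dL(s)\big)-\mathcal T(t-s)\big(u_n(s-)\,dL(s)\big)\Big]-\int_{t_k}^t\chi(s)\,\mathcal T(t-s)\big(u_n(s-)\,dL(s)\big).$$
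Then $r_n^R=r_n$ on $[0,T)$ whenever $\|u_n\|_{X^1(0,T)}\le R$.

Where $\chi(s)=1$, the deterministic equation gives $\|\bar y(s)-u_n(s-)\|_{H^{-1}}\le C_R\delta$. By interpolation, $\|\bar y(s)-u_n(s-)\|_{L^2}\le C_R\delta^{1/2}$. For each coefficient $c\in\{b,e_k,m(z)\}$ we also have
$$\|\mathcal T(t-\bar s)(c\bar y)-\mathcal T(t-s)(c\,u_n(s-))\|_{L^2}\le\sqrt{2\delta}\,\|c\bar y\|_{H^1}+\|c(\bar y-u_n(s-))\|_{L^2}.$$
The Itô isometry and (2.1) therefore give
$$\sup_{t<T}\mathbb E\|r_n^R(t)\|_{L^2}^2\le C_R\big(\delta+\max_{t_k<T}\kappa_k\big)\longrightarrow0.$$
Moreover, $\mathbb E\|r_n^R\|_{L^\infty(0,T;H^1)}^2\le C_R$ by (4.3) and (B.1).

In view of (2), $\int_0^T(1+\kappa)\|r_n\|_{L^2}^2\,dt\to0$ in probability, and $\|r_n\|_{L^\infty(0,T;H^1)}$ is bounded in probability. The Gagliardo–Nirenberg inequality $\|f\|_{L^\rho}^\rho\le C\|f\|_{L^2}^{4/d}\|f\|_{H^1}^2$ then shows that $\|r_n\|_{L^\rho_{(0,T)}}\to0$ in probability. ∎

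## 5. Existence and uniqueness of the solution – Proof of Theorems 2.3 and 2.4

Step I proves uniqueness in both theorems. Steps II–V prove the rest of Theorem 2.4, and Step VI adds the jumps in $Z_1$. We write $\tau_1<\tau_2<\dots$ for the times of these jumps, $\zeta_1,\zeta_2,\dots$ for their marks, and $\tau_0=0$. If $\nu(Z_1)=0$, then $\tau_1=\infty$.

**Step I: uniqueness.** We adapt the deterministic argument of [Ca, Proposition 4.2.5]. Let $u,\tilde u$ be solutions with the same initial value, and suppose that $w=u-\tilde u$ vanishes on $[0,\tau_k]$. On $[0,\tau_{k+1})$,
$$w=i\lambda(\mathfrak Fu-\mathfrak F\tilde u)+\Psi[w_-].$$
Take the admissible pair $(q,p)$, which is the endpoint pair in the energy-critical case. Since $H^1\subset L^p$, both $w$ and $\Psi[w_-]$ lie in $S^0(0,T)$. Put
$$\tau=T\wedge\tau_{k+1}\wedge\inf\big\{t:\|(|u(t)|-N)_+\|_{L^p}+\|(|\tilde u(t)|-N)_+\|_{L^p}>\varepsilon_1\big\}.$$
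For $t<\tau$ we have $|\lambda||F(u)-F(\tilde u)|\le(A+V)|w|$, with
$$A=CN^{\alpha-1},\qquad\|V(t)\|_{L^{p/(p-2)}}\le C\varepsilon_1^{\alpha-1}.$$
Fix $\varepsilon_1$ so that the last bound is at most $\varepsilon_0/2$. Lemma 3.3 then applies with a deterministic $J=J(N,T)$ and gives
$$\|w\|_{S^0(0,t)}\le C\|\Psi[w_-]\|_{S^0(0,t)},\qquad t\le\tau.$$
By Lemma B.2 with $\varepsilon=0$, $w$ vanishes on $[0,\tau)$.

A càdlàg path on $[0,T]$ has relatively compact range in $L^p$. So, almost surely, $\tau=T\wedge\tau_{k+1}$ for large $N$. Thus $w=0$ on $[0,\tau_{k+1})$, and by (2.3) also at $\tau_{k+1}$. Induction on $k$ proves uniqueness.

**Step II: an estimate in $L^2$.** From here to Step V, $Z_1=\emptyset$.

**Claim 5.1.** *Let $u^n,\tilde u^n,r^n$ be adapted càdlàg $H^1$-valued processes in $X^1(0,T)$, with $u^n$ and $\tilde u^n$ bounded in probability in this space. Suppose that $w^n=u^n-\tilde u^n$ satisfies*
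$$w^n=\mathcal T(\cdot)w_0^n+i\lambda(\mathfrak Fu^n-\mathfrak F\tilde u^n)+\Psi[w^n_-]+r^n,$$
*where $w^n_0$ is $\mathcal F_0$-measurable and $\|w_0^n\|_{L^2}+[r^n]_T\to0$ in probability. Then $w^n-r^n\to0$ in $X^0(0,T)$ in probability.*

*Proof.* Let $\tau$ be the minimum of $T$ and the first time $t\ge0$ at which
$$\|u^n\|_{L^\sigma_{(0,t)}}+\|\tilde u^n\|_{L^\sigma_{(0,t)}}\ge R\qquad\text{or}\qquad\|w_0^n\|_{L^2}+[r^n]_t\ge\varepsilon.$$
Lemma 3.3 with $q=r=\rho$ and $\psi=\Psi[w^n_-]+r^n$ gives
$$\|w^n-r^n\|_{X^0(0,t)}\le C_{R,T}\big(\varepsilon+\|\Psi[w^n_-]\|_{X^0(0,t)}\big),\qquad0<t\le\tau.$$
Lemma B.2 with $\phi=\|r^n\|_{L^2}$ yields $\mathbb E\|w^n-r^n\|_{X^0(0,\tau)}^2\le C_{R,T}\,\varepsilon^2$. Hence, for $\theta>0$,
$$\mathbb P\big(\|w^n-r^n\|_{X^0(0,T)}>\theta\big)\le\mathbb P(\tau<T)+C_{R,T}\,\varepsilon^2\theta^{-2}.$$
Let $n\to\infty$, then $\varepsilon\to0$, then $R\to\infty$. ∎

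**Step III: existence and moments.** First let $\|u_0\|_{H^1}\le R_0$. By (4.1),
$$u_n-r_n=\mathcal T(\cdot)u_0+i\lambda\,\mathfrak Fu_n+\Psi[(u_n)_-].\tag{5.1}$$
Technical Lemma 4.1 and Claim 5.1, applied to any two subsequences, show that $u_n-r_n$ is Cauchy in probability in $X^0(0,T)$ for every $T$. Its limit $u$ is adapted and càdlàg in $L^2$, and $[u_n-u]_T\to0$ in probability.

Along a subsequence, almost surely, $u_n(t)\to u(t)$ in $L^2$ for a.e. $t$. Lower semicontinuity, Fatou's lemma and the right continuity of $u$ give (2.4) and
$$\mathbb P\big(\|u\|_{X^1(0,T)}>R\big)\le\pi(R).\tag{5.2}$$
In particular, $u_-$ is a locally bounded predictable process in $H^1$.

By (B.1) and localization, $\Psi[(u_n)_-]\to\Psi[u_-]$ in $X^0(0,T)$ in probability. By (3.4) and the Strichartz estimate,
$$\|\mathfrak Fu_n-\mathfrak Fu\|_{X^0(0,T)}\le C_T\big(1+\|u_n\|_{L^\sigma_{(0,T)}}+\|u\|_{L^\sigma_{(0,T)}}\big)^{2\sigma/(d+2)}\,[u_n-u]_T,$$
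which tends to zero in probability. Passing to the limit in (5.1) gives (2.3). Since $u\in X^1(0,T)$, the term $\mathfrak Fu$ is continuous in $H^1$ and $\Psi[u_-]$ is càdlàg in $H^1$. So $u$ is a solution.

For general $u_0$, solve with the data $1_{\{\|u_0\|_{H^1}\le R_0\}}u_0$. These solutions are consistent by Step I, and they define $u$ as $R_0\to\infty$. Estimate (2.4) follows by monotone convergence.

**Step IV: dependence on the data.** Let $u_0^n\to u_0$ in $H^1$ in probability, and put $w^n=u^n-u$. By (5.2) and localization, the $u^n$ are bounded in probability in $X^1(0,T)$. Claim 5.1 gives $w^n\to0$ in $X^0(0,T)$ in probability.

With $G^n=F'(u^n)-F'(u)$, write
$$\nabla(F(u^n)-F(u))=F'(u^n)\nabla w^n+f_1^n+f_2^n,$$
$$f_1^n=1_{\{|G^n|\le4\alpha\}}G^n\nabla u,\qquad f_2^n=1_{\{|G^n|>4\alpha\}}G^n\nabla u.$$
We claim that $f_1^n\to0$ in $L^1(0,T;L^2)$ and $f_2^n\to0$ in $L^{\rho'}_{(0,T)}$, in probability. Replace $u^n$ by $u$ on the event $\{\|u^n\|_{L^\sigma_{(0,T)}}>R\}$, whose probability is small for large $R$, and pass to subsequences. It then suffices to consider a fixed $\omega$ at which $u^n$ is bounded in $L^\sigma$ and converges to $u$ in $L^\rho$.

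For such $\omega$, $G^n\to0$ locally in measure, so $f_1^n\to0$ by dominated convergence. By (3.4), the functions $1_{\{|G^n|>4\alpha\}}|G^n|^{\rho'}$ are bounded in $L^{(d+4)/4}_{(0,T)}$, and hence tend weakly to zero there. Since $|\nabla u|^{\rho'}$ lies in the dual space $L^{(d+4)/d}_{(0,T)}$, we get $f_2^n\to0$.

Define $\tau$ as in Claim 5.1, with $\tilde u^n=u$ and with the second condition replaced by
$$\|w_0^n\|_{H^1}+\|f_1^n\|_{L^1(0,t;L^2)}+\|f_2^n\|_{L^{\rho'}_{(0,t)}}\ge\varepsilon.$$
Lemma 3.3, applied to $w^n$ and to its derivatives, gives
$$\|w^n\|_{X^1(0,t)}\le C_{R,T}\big(\varepsilon+\|\Psi[w^n_-]\|_{X^1(0,t)}\big),\qquad0<t\le\tau.$$
Using Lemma B.2 with $j=1$, we conclude as in Claim 5.1 that $w^n\to0$ in $X^1(0,T)$ in probability. As $T$ is arbitrary, this proves assertion 3.

**Step V: scattering.** By localization we may assume $\|u_0\|_{H^1}\le R_0$. Under the assumptions of (b) we have $A_0=0$ and $K(T)\le K(\infty)$, so $\pi$ in (5.2) does not depend on $T$. Hence $u\in X^1(0,\infty)$ almost surely.

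By (3.1) and (3.4), $F(u)\in L^{\rho'}(0,\infty;W^{1,\rho'})$. The Strichartz estimate then shows that $\int_0^t\mathcal T(-s)F(u(s))\,ds$ converges in $H^1$. Also $\int_0^\infty\kappa\,(1+\|u\|_{H^1}^2)\,dt<\infty$ almost surely. So both the drift and the local martingale in $\int_0^t\mathcal T(-s)(u(s-)\,dL(s))$ converge in $H^1$. This completes the proof of Theorem 2.4.

**Step VI: the jumps in $Z_1$.** Assume the hypotheses of Theorem 2.3 and $\nu(Z_1)>0$. Suppose that $u$ has been constructed on $[0,\tau_k]$. The noise shifted by $\tau_k$ has the same characteristics with respect to $(\mathcal F_{\tau_k+t})_{t\ge0}$. By Proposition 2.1, Theorem 2.4 applies to the shifted $L_0$ and gives a solution $v^k$ with initial value $u(\tau_k)$. Put
$$u(t)=v^k(t-\tau_k)\ \text{ on }[\tau_k,\tau_{k+1}),\qquad u(\tau_{k+1})=\big(1+m(\zeta_{k+1})\big)u(\tau_{k+1}-).$$
The mark $\zeta_{k+1}$ has law $\nu|_{Z_1}/\nu(Z_1)$ and is independent of $\mathcal F_{\tau_{k+1}-}$. By Hypothesis 1 and Fubini's theorem, $u(\tau_{k+1})\in H^1$ almost surely. The noise $L_0$ almost surely does not jump at the times $\tau_k$, and $\tau_k\to\infty$. Thus $u$ is a global solution, and it lies in $X^1(0,T)$ for every $T$.

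The linear map $v\mapsto m(\cdot)v$ sends $H^1$ into the space of measurable $H^1$-valued functions on $Z_1$, equipped with convergence in measure. Its graph is closed, so it is continuous. By the independence above, convergence in probability of $u^n(\tau_{k+1}-)$ in $H^1$ therefore implies that of $u^n(\tau_{k+1})$. Step IV and induction on $k$ prove assertion 3 of Theorem 2.3. ∎

## Appendix A. Multiplication

We prove Proposition 2.1 by a version of the Nikishin–Maurey factorization argument [Ma].

**Lemma A.1.** *Let $\mathcal C$ be a convex set of measurable functions $Z\to[0,\infty]$ with $\int(f\wedge1)\,d\nu\le c$ for all $f\in\mathcal C$. Then there is $Z_1$ with $\nu(Z_1)\le2c$ and $\int_{Z\setminus Z_1}f\,d\nu\le2c$ for all $f\in\mathcal C$.*

*Proof.* Let $\mathcal C'$ be the convex set of nonnegative $g\in L^1(\nu)$ that are dominated by some element of $\mathcal C$. The set
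$$\mathcal W=\Big\{w\in L^\infty(\nu):0\le w\le1,\ \int(1-w)\,d\nu\le c\Big\}$$
is convex and weak\* compact. For $g\in\mathcal C'$, the function $w=1_{\{g\le1\}}$ lies in $\mathcal W$ and satisfies $\int wg\,d\nu\le c$.

The pairing $\int wg\,d\nu$ is bilinear and weak\* continuous in $w$. By the minimax theorem [Fa], a single $w\in\mathcal W$ satisfies $\int wg\,d\nu\le c$ for all $g\in\mathcal C'$. Monotone convergence extends this to $\mathcal C$. Take $Z_1=\{w<1/2\}$. ∎

*Proof of Proposition 2.1.* By Baire's theorem, a finite, nonnegative, even, subadditive and lower semicontinuous function $N$ on a Banach space is bounded near $0$. It therefore satisfies $N(v)\le C(1+\|v\|)$. This applies on $H^1$ to $\|bv\|_{H^1}$, to $(\sum_k\|e_kv\|_{H^1}^2)^{1/2}$ and to
$$N(v)=\Big(\int_Z\big(\|m(z)v\|_{H^1}^2\wedge1\big)\,d\nu\Big)^{1/2}.$$
Lower semicontinuity follows from Fatou's lemma and the lower semicontinuity of the $H^1$ norm under a.e. convergence. By homogeneity we obtain the bounds on $b$ and $e_k$ for $j=1$.

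Let $h_1,\dots,h_n$ be vectors in a Hilbert space, let $\epsilon_k$ be independent random signs, and put $Y=\|\sum\epsilon_kh_k\|^2$. Then $\mathbb EY=\sum\|h_k\|^2$ and $\mathbb EY^2\le3(\mathbb EY)^2$. The Paley–Zygmund inequality gives $\mathbb E(Y\wedge1)\ge\frac1{24}(\mathbb EY\wedge1)$. Hence, if $\sum\|v_k\|_{H^1}^2\le1$,
$$\int_Z\Big(\sum_k\|m(z)v_k\|_{H^1}^2\Big)\wedge1\;d\nu\le24\,\mathbb E\,N\Big(\sum_k\epsilon_kv_k\Big)^2\le C.$$
The functions $\sum_k\|m(\cdot)v_k\|_{H^1}^2$ arising in this way form a convex set. Lemma A.1 gives (2.1) for $j=1$.

For $f\in H^1$ we have $|\xi|^{-1}\|e^{i\xi\cdot x}f\|_{H^1}\to\|f\|_{L^2}$ as $|\xi|\to\infty$. Apply the case $j=1$ to $e^{i\xi\cdot x}v$ and use Fatou's lemma. This gives (2.1) for $j=0$ and $v\in H^1$, hence pointwise bounds on the coefficients, and hence the case of all $v\in L^2$.

Under Hypothesis 2, apply Baire's theorem on $L^p$ to $(\int(\|m(z)v\|_{L^p}^p\wedge1)\,d\nu)^{1/p}$. The set $\{\|m(\cdot)v\|_{L^p}^p:\|v\|_{L^p}\le1\}$ is convex, because its elements depend linearly on $|v|^p$. By Lemma A.1, after enlarging $Z_1$,
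$$\int_{\mathbb R^d}|v(x)|^p\int_{Z_0}|m(z,x)|^p\,\nu(dz)\,dx\le C\|v\|_{L^p}^p\qquad\text{for all }v\in L^p.$$
This is (2.2). ∎

## Appendix B. Estimates for stochastic convolutions

Fix an admissible pair $(q,r)$ with $r>2$. The first lemma is a form of the stochastic Strichartz estimates of [BM, BLZ].

**Lemma B.1.** *Let $M$ be a càdlàg square integrable $H^j$-valued martingale, for any filtration, with $M(0)=0$. Then*
$$\mathbb E\|\mathcal T(\cdot)M(\cdot)\|_{S^j(0,T)}^2\le C\,\mathbb E\|M(T)\|_{H^j}^2,$$
*with $C$ independent of $T$.*

*Proof.* It suffices to take $j=0$. Doob's inequality controls the $L^\infty L^2$ norm. Since $2\le q,r<\infty$, the space $L^q(0,T;L^r)$ has martingale type 2 [HNVW, §3.5]. That is, martingale differences $d_k$ in this space satisfy $\mathbb E\|\sum d_k\|^2\le C\sum\mathbb E\|d_k\|^2$.

For a partition $(s_k)$ of $[0,T]$, take
$$d_k(t)=1_{\{t>s_k\}}\mathcal T(t)\big(M(s_{k+1})-M(s_k)\big).$$
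The Strichartz estimate and orthogonality give $\sum\mathbb E\|d_k\|^2\le C\,\mathbb E\|M(T)\|_{L^2}^2$. For $t\in(s_k,s_{k+1}]$, the sum of all the differences equals $\mathcal T(t)M(s_{k+1})$. Let the mesh tend to zero, and use right continuity and Fatou's lemma. ∎

Apply this lemma to the martingale part of $\mathcal T(-t)\Psi[y](t)$, and the Strichartz estimate to the drift. By (2.1),
$$\mathbb E\|\Psi[y]\|_{S^j(0,T)}^2\le C(1+K(T))\,\mathbb E\int_0^T\kappa\,\|y\|_{H^j}^2\,dt.\tag{B.1}$$
If the last time integral is only finite almost surely, localization shows that $\Psi[y]$ is càdlàg in $H^j$ and lies in $S^j(0,T)$.

**Lemma B.2.** *Let $w$ be adapted and càdlàg in $H^j$, let $\tau\le T$ be a stopping time, and let $\varepsilon\ge0$ and $C_*$ be constants. Let $\phi\ge0$ be a measurable process with $\int_0^\tau\kappa\phi^2dt\le\varepsilon^2$. Suppose that almost surely, for a.e. $t<\tau$,*
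$$\|w(t)\|_{H^j}\le C_*\big(\varepsilon+\|\Psi[w_-]\|_{S^j(0,t)}\big)+\phi(t).$$
*Then $\mathbb E\|\Psi[w_-]\|_{S^j(0,\tau)}^2\le C(C_*,K(T))\,\varepsilon^2$.*

*Proof.* Put $\tau^N=\tau\wedge\inf\{t:\|w(t)\|_{H^j}>N\}$ and $g(t)=\mathbb E\|\Psi[w_-]\|_{S^j(0,t\wedge\tau^N)}^2$. By (B.1), applied to $1_{(0,\tau^N]}w_-$, the function $g$ is bounded and
$$g(t)\le C\,\mathbb E\int_0^{t\wedge\tau^N}\kappa\|w\|_{H^j}^2\,ds\le C\varepsilon^2+C\int_0^t\kappa(s)g(s)\,ds.$$
Apply Gronwall's lemma and let $N\to\infty$. ∎
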